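\documentclass[11pt]{amsart}

\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\O{\mathcal{O}}
\def\Z{\mathbb{Z}}
\def\tb{\mathit{tb}}
\def\rot{\mathit{rot}}
\def\slk{\mathit{sl}}
\def\lk{\mathit{lk}}
\def\CPbar{\overline{\mathbb{CP}}{}^2}

\title{Genus and the Giroux Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two open books supporting the same contact $3$-manifold have a common positive stabilisation. This paper shows that the genus of this stabilisation cannot be bounded in terms of the genera of the two open books. We construct pairs of planar open books for tight lens spaces whose common positive stabilisations all have arbitrarily large genus, and we find the same behaviour in genus one on the tight $3$-sphere. It follows that the Giroux Correspondence fails among planar open books, and also among open books of genus at most one. The proofs combine a reordering of handles, analogous to the bridging construction of Licata, Scharitzer and V\'ertesi, with an obstruction coming from $(-1)$-spheres in the trace of a sublink of the binding.
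\end{abstract}

\maketitle

\section{Introduction}

An open book presents a contact $3$-manifold by a surface and a mapping class, and the lower the genus of the surface, the more the presentation reveals. A planar open book turns the classification of Stein fillings into a factorisation problem \cite{We}, and recent constructions have brought the genus down to one in families where it was expected to be large \cite{OS,St}. Whatever their genus, the open books of a contact manifold are all related to each other:

\begin{theorem}[Giroux Correspondence \cite{Gi,BHH,LV,LSV}]\label{thm:GC}
Two open books support the same contact structure if and only if they have a common positive stabilisation.
\end{theorem}

A positive stabilisation either preserves the genus of the page or raises it by one, and the theorem does not say how often the second case must occur. Can the genus of a common stabilisation be bounded in terms of the genera of the two given open books? In particular, does the Correspondence hold among planar open books? This paper answers both questions in the negative.

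Call an open book \emph{Dehn-positive} if its monodromy is a product of right-handed Dehn twists.

\begin{theorem}\label{thm:planar}
For each $n\geq 1$, the lens space $L(6n+1,1)$ has a Stein fillable contact structure supported by two Dehn-positive planar open books with the same page, such that every common positive stabilisation of the two has genus at least $n/2$.
\end{theorem}

In positive genus, the manifold can be held fixed.

\begin{theorem}\label{thm:main}
Let $\O_0$ be an open book of genus $g\geq 1$. For each $n\geq 1$ there is an open book $\O_n$ of genus $g$ that supports the same contact structure and has no Dehn-positive stabilisation of genus less than $g+n/2$. If $\O_0$ is Dehn-positive, then every common positive stabilisation of $\O_0$ and $\O_n$ has genus at least $g+n/2$.
\end{theorem}

The last statement applies to every Stein fillable contact manifold, since each has a Dehn-positive open book \cite{AO,Gi}. Taking $\O_0$ to be the open book of the right-handed trefoil gives genus one examples on the tight $3$-sphere.

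One might hope to keep the genus low by interleaving stabilisations with destabilisations. In the two lowest genera, this is impossible as well.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item A tight contact structure on $L(7,1)$ is supported by two planar open books that are not related by positive (de)stabilisations through planar open books.
\item The tight $3$-sphere has infinitely many genus one open books, no two of which are related by positive (de)stabilisations through open books of genus at most one.
\end{enumerate}
\end{corollary}

\subsection{Stabilisation problems}
The corresponding problem for Heegaard splittings is well studied. The genus of a common stabilisation is at most linear in the two given genera \cite{RS,Jo}, and the number of stabilisations required can grow linearly \cite{HTT}. This theory does not detect our examples: the two open books in Theorem~\ref{thm:planar} induce smoothly isotopic Heegaard splittings \cite{BO}.

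For open books, the closest earlier results show that some stabilisation is necessary. Wendl proved that every planar open book of a Stein fillable contact manifold is Dehn-positive \cite{We}. Wand \cite{Wa} and Baker--Etnyre--Van Horn-Morris \cite{BEV} showed that this fails in genus two, and Brejevs--Wand \cite{BW} showed that it fails in genus one. Theorem~\ref{thm:main} says that no bounded increase of genus repairs the failure. Etnyre--Li found planar open books for the tight $3$-sphere that do not destabilise \cite{EL}, and Baader--Misev used Stallings twists to find fibre surfaces that need arbitrarily many Hopf plumbings to become iterated plumbings \cite{BM}. To our knowledge, no earlier result forces the genus to grow without bound.

We note two limits of our results. The number of binding components in the examples grows linearly with $n$, so a bound in terms of the Euler characteristics of the pages is not excluded. Also, we do not know whether Corollary~\ref{cor:main} has an analogue for sequences that may pass through genus two.

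\subsection{Reordering and exceptional spheres}
In \cite{LSV}, one convex Heegaard surface is turned into another by a sequence of bypasses, each made of a contact $1$-handle and a $2$-handle. Attaching all the $1$-handles first produces a single \emph{bridge} splitting, which can be compared with both ends of the sequence. We apply an analogous reordering to a sequence of (de)stabilisations and keep track of its cost in genus. The outcome is one page containing both of the original pages. If its genus is small, then most boundary components of the original pages bound planar pieces in it. Our genus one example also starts from a move used in \cite{LSV}, stabilisation along a Legendrian arc pushed off a convex Heegaard surface.

The obstruction is $4$-dimensional. Attach $2$-handles to a filling along some of the binding components, as in \cite{El2,Ba}. For a Lefschetz fibration, every $(-1)$-sphere in the resulting manifold is homologous, up to sign, to a component of a singular fibre. We build open books with many spheres that cannot be of this form, and each increase in genus can dispose of at most two of them. Reading the homology of a planar filling from its exceptional spheres is an idea we take from \cite{Et1,GGP}.

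\subsection{A note on notation}
Open books are denoted by $\O=(S,\phi)$, and $g(\O)$ is the genus of $S$. We consider them up to conjugation by diffeomorphisms, so our lower bounds also hold up to isotopy. Boundary components of $S$ are called \emph{holes}, and we identify them with the components of the binding. The right-handed twist about $c$ is $\tau_c$. All stabilisations of open books are positive. A single one is called \emph{elementary}, and otherwise the word refers to a finite, possibly empty, sequence of them. A \emph{$(-1)$-sphere} is a smoothly embedded sphere of self-intersection $-1$.

\section{Background}
We take the basic theory of open books for granted and refer to \cite{Et2} for it. Section~\ref{sec:ob} recalls stabilisation and Murasugi sum, Section~\ref{sec:leg} treats Legendrian knots on pages, and Section~\ref{sec:lf} states the $4$-dimensional results we use. Section~\ref{sec:surg}, on transverse surgery, is needed only for Theorem~\ref{thm:main}.

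\subsection{Open books and convex Heegaard splittings}\label{sec:ob}
An open book $\O=(S,\phi)$ determines a closed contact manifold $M(\O)$. To stabilise $\O$, attach a band $h$ to $S$, choose a simple closed curve $s$ crossing the co-core of $h$ once, and form $(S\cup h,\phi\tau_s)$. The genus is preserved when the feet of $h$ lie on the same hole, and it rises by one otherwise. Inside $M(\O)$, this operation plumbs a positive Hopf band to the page in a small ball around the arc $s\cap S$. Consequently, whenever $\O'=(S',\phi')$ is a stabilisation of $\O$, we may identify $M(\O')$ with $M(\O)$ so that $S$ is a subsurface of $S'$.

Two opposite pages form a convex Heegaard surface $\Sigma=R_+\cup R_-$, which is divided by the binding and bounds handlebodies $U$ and $V$. Take a properly embedded Legendrian arc in $R_-$, push it into $V$, and add its standard neighbourhood to $U$. The result is the convex Heegaard splitting of an elementary stabilisation \cite[Section 3.1]{LSV}. Its page is $R_+$ with a band attached at the ends of the arc.

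Suppose $S_1$ and $S_2$ are glued along a common polygon $D$ whose sides lie alternately in $\partial S_1$ and $\partial S_2$. The \emph{Murasugi sum} $(S_1\cup_DS_2,\phi_1\phi_2)$ supports the contact connected sum $M(\O_1)\#M(\O_2)$ \cite{To}. The ball removed from each summand is a neighbourhood of $D$, so holes disjoint from $D$ survive with their page framings.

\subsection{Legendrian knots on pages}\label{sec:leg}
A homologically nontrivial simple closed curve $L$ on a page can be Legendrian realised, and its contact framing is then the page framing. Legendrian surgery on $L$ multiplies the monodromy by $\tau_L$. We use two standard ways of stabilising next to $L$, both of which preserve the genus.

\begin{lemma}\label{lem:leg}
Let $L$ be a Legendrian knot on a page of an open book for the tight $S^3$, and let $\gamma$ be an arc in the page joining one side of $L$ to the boundary and otherwise disjoint from $L$.
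\begin{enumerate}
\item Stabilise along a short boundary-parallel arc at the end of $\gamma$, and slide $L$ along $\gamma$ over the new band. The resulting curve is a Legendrian stabilisation of $L$. The two sides of $L$ give the two signs.
\item Stabilise instead along the arc that follows $\gamma$, runs once around $L$, and returns. Let $p$ be the hole split off between the feet of the new band. Then $p$ is isotopic to $L$ in a neighbourhood of $L\cup\gamma$, its page framing is $\tb(L)-1$, and $\slk(p)=\tb(L)-\rot(L)$. Here $L$ is oriented by $p$, and the two sides of $L$ give the two orientations.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is \cite[Lemma 3.3]{Et1}. In the second, the stabilising curve $s$ is an unknot split from $L$, with $\tb(s)=-1$ and $\rot(s)=0$. The curves $L$, $s$ and $p$ bound a pair of pants in the page. This exhibits $p$ as the connected sum of $L$ and $s$, with framing $\tb(L)-1$. The rotation numbers of the boundary curves of the pair of pants sum to its Euler characteristic, so a Legendrian curve parallel to $p$ has rotation number $\rot(L)-1$. Finally, $p$ is the positive transverse push-off of this parallel curve \cite{VV}.
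\end{proof}

\subsection{Lefschetz fibrations}\label{sec:lf}
A factorisation $\phi=\tau_{c_1}\cdots\tau_{c_r}$ determines a Lefschetz fibration $X\to D^2$ with fibre $S$ and boundary $M(S,\phi)$; see \cite[Chapter 8]{GS}. The group $H_2(X)$ consists of the vectors $x\in\Z^r$ with $\sum x_i[c_i]=0$ in $H_1(S)$, and we call $x_i$ the \emph{coefficient} of $x$ on $c_i$. An elementary stabilisation adds a cancelling pair of handles. It therefore preserves $X$, and every class has coefficient zero on the new vanishing cycle.

A Lefschetz fibration is \emph{relatively minimal} if no vanishing cycle bounds a disc in the fibre. Closed Lefschetz fibrations with fibre genus at least two are symplectic \cite[Chapter 10]{GS}, and we need two facts about minimality.

\begin{theorem}[{\cite[Corollary 1.2]{Us}}]\label{thm:usher}
A fibre sum of two relatively minimal Lefschetz fibrations over $S^2$ with fibres of positive genus, neither of which is a product, is a minimal symplectic $4$-manifold.
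\end{theorem}

\begin{theorem}[{\cite[Corollary 3]{Li}}]\label{thm:li}
Let $Y$ be a closed minimal symplectic $4$-manifold that is neither rational nor ruled. Then every $(-1)$-sphere in $Y\#k\CPbar$ is homologous, up to sign, to one of the $k$ exceptional spheres.
\end{theorem}

\subsection{Transverse surgery}\label{sec:surg}
A transverse knot $K$ has a neighbourhood on which the contact structure is $\ker(d\varphi+u\,d\theta)$, where $\varphi$ runs along $K$ and $(\sqrt u,\theta)$ are polar coordinates. Given an integer $r\geq1$, remove $K$, extend this formula to $u\geq-1/r$, and collapse the orbits of $\partial_\varphi+r\partial_\theta$ on the torus $u=-1/r$. Smoothly, this is $r$-surgery with respect to the framing $\partial_\varphi$. The operation is known as \emph{inadmissible} transverse surgery, and its result depends only on the transverse isotopy class of $K$ and the smooth surgery slope \cite{BE,Co}. It is the only kind of transverse surgery we perform.

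The next lemma is a form of the open book description in \cite{Co}. We include a proof in order to keep track of the framings.

\begin{lemma}\label{lem:uncap}
Let $B_1,B_2$ be binding components of an open book $\O$ with page framings $f_1,f_2$, and let $n_i\geq f_i+2$ be integral framings. There is a link $K_1\cup K_2$, transversely isotopic to $B_1\cup B_2$, such that $(n_1,n_2)$-surgery on it is supported by an open book of genus $g(\O)$ with two additional holes. The new holes are the cores of the surgery tori, and their page framings are given by the meridians of $K_1$ and $K_2$.
\end{lemma}

\begin{proof}
Choose a supporting contact form that equals $(2-\rho^2)d\vartheta+\rho^2d\varphi$ near $B_i$, where the pages are the level sets of $\varphi$. The Reeb orbits there are parallel to $\partial_\vartheta+\partial_\varphi$. Let $K_i$ be one of them. It is transversely isotopic to $B_i$, it meets each page once, and the nearby orbits give it the framing $f_i+1$.

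Setting $\psi=\vartheta-\varphi$, the form becomes $2(d\varphi+\beta)$, where $\beta$ is a primitive of an area form on the $(\rho,\psi)$-annulus. Near the point representing $K_i$ we may write $\beta=u\,d\theta+dk$ for a compactly supported function $k$ on the annulus. Replacing $\varphi$ by $\varphi+k$ isotopes the pages and keeps them transverse to the Reeb flow. The form near $K_i$ is now $2(d\varphi+u\,d\theta)$.

Perform the surgery with $r=n_i-f_i-1$. The extended Reeb field is still a multiple of $\partial_\varphi$, so it is transverse to the level sets of $\varphi$ and tangent to the new core. The collapsed circles have degree one in $\varphi$, so the level sets form an open book near the core. Each page meets the core along a $\theta$-circle, which is a meridian of $K_i$. As the boundary of the page, this circle is oriented by $-\partial_\theta$, on which the form is positive.
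\end{proof}

\begin{lemma}\label{lem:blow}
Let $K_1$ be a transverse unknot with $\slk(K_1)=-1$ in the tight $S^3$. Then $(+1)$-surgery on $K_1$ yields the tight $S^3$. If $K_2$ is a transverse knot with $\lk(K_1,K_2)=2$, the surgery lowers $\slk(K_2)$ by $2$.
\end{lemma}

\begin{proof}
Present the tight $S^3$ by the form $\cos v\,d\varphi+\sin v\,d\theta$ on $T^2\times[0,\pi/2]$, with $\partial_\theta$ collapsed at $v=0$ and $\partial_\varphi$ collapsed at $v=\pi/2$. Transverse unknots are classified by $\slk$ \cite{El1}, so we may take $K_1=\{v=0\}$. The surgery extends the interval to $[-\pi/4,\pi/2]$ and collapses $\partial_\varphi+\partial_\theta$ at its lower end. In coordinates with $\partial_a=\partial_\varphi$ and $\partial_b=\partial_\varphi+\partial_\theta$, the form is $\cos v\,da+(\cos v+\sin v)\,db$. Its coefficients sweep out the positive quadrant, so this is again the tight $S^3$.

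The number $\slk(K_2)$ compares the Seifert framing with the framing from a global trivialisation of the contact structure. The change in the first depends only on $\lk(K_1,K_2)$. So does the change in the second, because the two trivialisations differ by a class in $H^1(S^3\setminus K_1)$. It is therefore enough to check one example. An orbit of $3\partial_\varphi+2\partial_\theta=\partial_a+2\partial_b$ links $K_1$ twice. It is the positive braid closure $T(3,2)$ before the surgery and $T(1,2)$ afterwards, so its self-linking number drops from $1$ to $-1$.
\end{proof}

\section{Stabilisations and Exceptional Spheres}
We now develop the obstruction. Section~\ref{sec:bridge} converts a sequence of (de)stabilisations into a common stabilisation of controlled genus. Section~\ref{sec:cap} shows that the trace of a set of holes survives in any stabilisation that adds no genus near them, and Section~\ref{sec:spheres} determines the $(-1)$-spheres in such a trace when the open book is Dehn-positive.

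\subsection{Reordering a sequence of stabilisations}\label{sec:bridge}
Two stabilisations can be made to commute by sliding their feet apart, as in the Far Commutation move of \cite{LSV}. This is well known, and we record what it does to the genus.

\begin{lemma}\label{lem:fc}
Let $\O_1$ and $\O_2$ be elementary stabilisations of $\O$. There is an open book $\O_{12}$ that is an elementary stabilisation of each, and such that $g(\O_{12})=g(\O_2)$ whenever $g(\O_1)=g(\O)$.
\end{lemma}

\begin{proof}
Write $\O_i=(S\cup h_i,\phi\tau_{s_i})$. Slide the feet of $h_1$ along $\partial S$ until they miss those of $h_2$. If both lie on one hole, move them into a short interval that contains no foot of $h_2$. Set
\[\O_{12}=(S\cup h_1\cup h_2,\ \phi\tau_{s_1}\tau_{s_2}).\]
This is an elementary stabilisation of $\O_1$. Its monodromy also equals $\phi\tau_{s_2}\tau_{s}$ with $s=\tau_{s_2}^{-1}(s_1)$, and $s$ crosses the co-core of $h_1$ once, so it is an elementary stabilisation of $\O_2$ as well. If the feet of $h_1$ share a hole of $S$, then by construction they share a hole of $S\cup h_2$.
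\end{proof}

\begin{proposition}\label{prop:bridge}
Suppose a sequence of elementary stabilisations and destabilisations leads from $\O$ to $\O^*$, and that $k$ of its steps raise the genus. Then $\O$ and $\O^*$ have a common stabilisation of genus at most $g(\O)+k$.
\end{proposition}

\begin{proof}
Whenever a destabilisation is immediately followed by a stabilisation, use Lemma~\ref{lem:fc} to replace them by a stabilisation followed by a destabilisation. The new stabilisation raises the genus only if the old one did. After finitely many exchanges all the stabilisations come first, and at most $k$ of them raise the genus.
\end{proof}

\begin{definition}
The \emph{height} $\mathrm{ht}(\O)\in\mathbb N\cup\{\infty\}$ is the least genus of a Dehn-positive stabilisation of $\O$.
\end{definition}

\begin{corollary}\label{cor:height}
If $\O'$ is an elementary stabilisation of $\O$, then
\[\mathrm{ht}(\O)\leq \mathrm{ht}(\O')\leq \mathrm{ht}(\O)+g(\O')-g(\O).\]
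\end{corollary}

\begin{proof}
The first inequality is immediate. For the second, take a Dehn-positive stabilisation of $\O$ of least genus, and apply Proposition~\ref{prop:bridge} to the sequence that leads from it down to $\O$ and then up to $\O'$. The resulting common stabilisation is Dehn-positive, because stabilisation preserves this property.
\end{proof}

\subsection{Capping off}\label{sec:cap}
Let $X$ be a $4$-manifold with boundary $M(\O)$, and let $A$ be a proper subset of the holes of $\O$. Write $X_A$ for the result of attaching a $2$-handle along each hole in $A$ with its page framing. The cobordism added to $X$ is denoted by $W_A$, and the co-core of the handle at $p$ by $\sigma_p$.

Now let $\O'$ be a stabilisation of $\O$, and shrink $S$ into the interior of $S'$. For a hole $p$ of $S$, let $Q_p$ be the component of $S'\setminus\operatorname{int}S$ containing $p$. As $S'$ is built from $S$ by attaching bands, each $Q_p$ contains a hole of $S'$.

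\begin{definition}
The hole $p$ is \emph{intact} in $\O'$ if $Q_p$ is planar and meets $S$ only in $p$.
\end{definition}

\begin{lemma}\label{lem:count}
At most $2\big(g(\O')-g(\O)\big)$ holes of $\O$ fail to be intact in $\O'$.
\end{lemma}

\begin{proof}
A component of $S'\setminus\operatorname{int}S$ that has genus $e$ and meets $S$ in $k$ circles contributes $e+k-1$ to $g(\O')-g(\O)$. Unless $e=0$ and $k=1$, this contribution is at least $k/2$.
\end{proof}

\begin{lemma}\label{lem:embed}
Suppose every hole in $A$ is intact in $\O'$, and let $A'$ be the set of holes of $S'$ lying in $\bigcup_{p\in A}Q_p$. Then $A'$ is a proper subset, and $X_A$ embeds in $X_{A'}$ by a map that is isotopic to the inclusion on $X$. Furthermore,
\[y\cdot\sigma_{p'}=y\cdot\sigma_p\]
for every $y\in H_2(X_A)$, every $p\in A$, and every hole $p'$ of $S'$ in $Q_p$.
\end{lemma}

\begin{proof}
If $q\notin A$, then the holes of $S'$ in $Q_q$ do not belong to $A'$. For $p\in A$, tilt $Q_p$ across a collar of $\partial X$, with $p$ at the inner end and the other boundary components at the outer end. Cap these other components with the cores of their $2$-handles. This produces disjoint discs bounded by the holes in $A$. Since $Q_p$ lies in the page, each disc induces the page framing, so a neighbourhood of the discs and the complement of the collar is a copy of $X_A$. The disc for $p$ meets $\sigma_{p'}$ once, positively, if $p'\subset Q_p$, and it misses the other co-cores.
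\end{proof}

\subsection{Spheres in a Lefschetz fibration}\label{sec:spheres}
Suppose now that $X$ is a Lefschetz fibration with fibre $S$ and vanishing cycles $c_1,\dots,c_r$. Then $X_A$ is again a Lefschetz fibration. Its fibre $S_A$ is obtained by capping the holes in $A$ with discs, and each $\sigma_p$ is a section.

\begin{proposition}\label{prop:spheres}
Every $(-1)$-sphere $E\subset X_A$ has the following properties.
\begin{enumerate}
\item\label{it:cocore} $|E\cdot\sigma_p|\leq1$ for every $p\in A$.
\item\label{it:coeff} There is an index $i$ such that $|E\cdot x|=|x_i|$ for every $x\in H_2(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $c_i$ bounds a disc in $S_A$, then the corresponding singular fibre contains a $(-1)$-sphere $E_i$. A section meets this fibre once, so $E_i$ satisfies (\ref{it:cocore}). A class $x\in H_2(X)$ is represented by $x_j$ copies of the $j^{\text{th}}$ thimble for each $j$, together with a chain in a regular fibre. Only the $i^{\text{th}}$ thimble meets $E_i$, and it does so at the node, so $E_i\cdot x=\pm x_i$. Thus it suffices to show that $[E]=\pm[E_i]$ in $H_2(X_A)$ for some $i$.

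Say there are $k$ spheres $E_i$. Blowing them down gives a relatively minimal Lefschetz fibration $X^0$ with fibre $S_A$. We will close up $X^0$ in a way that loses no homology.

Glue a connected surface $C$ of genus two to the whole boundary of $S_A$, obtaining a closed surface $F$ of genus $m\geq2$. A curve in $S_A$ that bounds a disc in $F$ already bounds one in $S_A$, since a disc cannot contain $C$. Hence $X^0\cup(C\times D^2)$ is a relatively minimal fibration with fibre $F$.

Let $a_1,\dots,a_{2m}$ be a chain of curves in $F$. The relation
\[(\tau_{a_1}\cdots\tau_{a_{2m}})^{4m+2}=1\]
writes the inverse of a nonseparating twist as a product of right-handed nonseparating twists. Every mapping class of $F$ is therefore such a product, and our fibration extends to a relatively minimal one over $S^2$. Take its fibre sum with two copies of the fibration defined by the displayed relation, and call the result $Y$. We have
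\[Y=X^0\cup(C\times D^2)\cup Y',\]
where $Y'$ is a Lefschetz fibration over a disc whose vanishing cycles generate $H_1(F)$. In particular, $H_1(Y')=0$ and $H_1(Y)=0$.

By Theorem~\ref{thm:usher}, $Y$ is minimal. A minimal rational or ruled manifold has Euler characteristic at most $4$, whereas $\chi(Y)\geq4-4m+4m(4m+2)$. So Theorem~\ref{thm:li} applies to $Y\#k\CPbar\supset X_A$ and shows that $[E]=\pm[E_i]$ in $H_2(Y\#k\CPbar)$ for some $i$.

The complement of $X_A$ is $Z=(C\times D^2)\cup_{C\times S^1}Y'$. Since $H_1(C\times S^1)$ surjects onto $H_1(C\times D^2)$, the Mayer--Vietoris sequence gives $H_1(Z)=0$. Hence
\[H_3(Y\#k\CPbar,X_A)\cong H_3(Z,\partial Z)\cong H^1(Z)=0.\]
It follows that $H_2(X_A)$ injects into $H_2(Y\#k\CPbar)$, and the equality holds in $H_2(X_A)$.
\end{proof}

\section{Open Books Without Small Common Stabilisations}
Each part of Proposition~\ref{prop:spheres} leads to one of our theorems. Section~\ref{sec:planar} constructs spheres that contradict part (\ref{it:coeff}) and proves Theorem~\ref{thm:planar}. Section~\ref{sec:one} constructs a sphere that contradicts part (\ref{it:cocore}), and Section~\ref{sec:proofs} uses copies of it to prove the remaining results.

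\subsection{Planar examples}\label{sec:planar}
We will place one Legendrian unknot on two very different planar pages.

Let $H$ be the positive Hopf band, with core $c$ and holes $q$ and $q'$. Choose points $z_1,z_2,z_3,z_4$ in this order along $q'$. Let $\delta$ be an arc in $H$ from $z_2$ to $z_1$ that runs parallel to $q'$ past $z_3$ and $z_4$. Similarly, let $\delta'$ run from $z_4$ to $z_3$ past $z_1$ and $z_2$. Stabilise along $\delta$ and $\delta'$, in an order to be chosen below, and call the stabilising curves $s$ and $s'$. The new page $P$ is a four-holed sphere, and $c,s,s'$ form a basis of $H_1(P)$.

Let $K\subset P$ be the curve that encloses the two holes between the feet of the new bands. It consists of the cores of the two bands, the short arc of $q'$ from $z_3$ to $z_2$, and an arc $\varepsilon\subset H$ from $z_1$ to $z_4$ that runs parallel to $q'$ past $z_2$ and $z_3$. Replacing the cores by $\delta$ and $\delta'$ turns $K$ into a loop of degree two in $H$. Thus, for suitable orientations,
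\begin{equation}\label{eq:class}
[K]=[s]+[s']+2[c].
\end{equation}

\begin{lemma}\label{lem:unknot}
The page framing of $K$ is $-6$, and for one of the two orders of stabilisation, $K$ is an unknot in $S^3$.
\end{lemma}

\begin{proof}
In the basis $c,s,s'$, the Seifert form of $P$ is triangular with $-1$ on the diagonal. It is also symmetric, because $P$ is planar. The framing now follows from (\ref{eq:class}).

Work in a thickening $H\times[0,2]$ with $H=H\times\{0\}$. The cores of the two bands are copies of $\delta$ and $\delta'$ at heights $1$ and $2$, joined to $H$ by vertical segments. Which of the two is higher depends on the order of plumbing. No strand passes over the short arc from $z_3$ to $z_2$, so we may raise this arc to height $3/2$.

Suppose $\delta'$ is higher. Starting over $z_4$, the knot follows $\delta'$, the short arc, $\delta$ and $\varepsilon$, and its height never increases. It then closes up along a vertical segment in $\partial H\times[0,2]$. After a small perturbation, the descending part is the graph of a path in $H$, so the isotopy class of the knot depends only on the degree of this path. Hence $K$ is a spiral that goes twice around $H$, closed by a vertical segment. This is a closed $2$-braid with a single crossing.

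If $\delta$ is higher, the same description holds starting over $z_1$ and travelling backwards. The spiral then descends in the opposite direction around $H$, and the crossing has the opposite sign. The annulus $H$ gives the unknot $c$ the framing $-1$, so the two orders produce the torus knots $T(2,-2\pm1)$. One of these is the unknot $T(2,-1)$.
\end{proof}

Fix the order that gives the unknot.

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Form the boundary connected sum $P_n$ of $n$ copies of $P$, each attached along the hole that is neither $q$ nor enclosed by $K$. We use the index $j$ for objects in the $j^{\text{th}}$ copy. The surface $P_n$ is the page of a planar open book for the tight $S^3$, with monodromy a product of the twists about the curves $c_j,s_j,s_j'$. Band the $n$ copies of $K$ together along arcs that cross each neck once. The result is a connected sum of unknots, and its Legendrian realisation $\Lambda$ is an unknot with $\tb(\Lambda)=-6n$.

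Let $(M,\xi)$ be the result of Legendrian surgery on $\Lambda$, so $M=L(6n+1,1)$. Adding $\tau_\Lambda$ to the monodromy gives a Dehn-positive planar open book $\O^*$ for $\xi$. Its Lefschetz fibration $X^*$ is the trace of the surgery, which is the disc bundle over $S^2$ with Euler number $-6n-1$. By (\ref{eq:class}), a generator of $H_2(X^*)$ has coefficient $\pm2$ on each $c_j$. The curve $c_j$ is parallel to the hole $q_j$, so capping $q_j$ produces a $(-1)$-sphere
\[E_j\subset X^*_{\{q_j\}}\]
whose intersection with this generator is $\pm2$.

By \cite{EF}, $\Lambda$ is obtained from the core of the Hopf band by $6n-1$ Legendrian stabilisations. Applying Lemma~\ref{lem:leg}(1) that many times puts $\Lambda$ on a second planar page, where its homology class is a signed sum of the $6n$ vanishing cycles. Legendrian surgery now gives another Dehn-positive planar open book $\O$ for $\xi$. Its Lefschetz fibration $X$ is the same disc bundle, but every coefficient of a generator $x\in H_2(X)$ is $\pm1$.

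Suppose that $\O$ and $\O^*$ have a common stabilisation $\O'$ of genus less than $n/2$. This identifies $\partial X$ with $\partial X^*$ by an orientation-preserving diffeomorphism. Every orientation-preserving diffeomorphism of $L(6n+1,1)$ is isotopic to the identity or to complex conjugation \cite{Bo}, and both extend over the disc bundle. We may therefore identify $X$ with $X^*$ compatibly with $\O'$.

By Lemma~\ref{lem:count}, some hole $q_j$ of $\O^*$ is intact in $\O'$. Lemma~\ref{lem:embed} then places $E_j$ in $X_{A'}$ for a proper set $A'$ of holes of $\O'$, and $E_j\cdot x=\pm2$. On the other hand, $\O'$ is a stabilisation of $\O$, so it bounds a Lefschetz fibration on $X$ in which every coefficient of $x$ is $0$ or $\pm1$. This contradicts Proposition~\ref{prop:spheres}(\ref{it:coeff}).

Finally, the page of $\O$ has $6n+1$ holes and that of $\O^*$ has $3n+1$. After $3n$ genus-preserving stabilisations of $\O^*$, the pages agree and the bound still holds.
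\end{proof}

\subsection{A genus one open book for the sphere}\label{sec:one}
The tight $S^3$ is filled by the ball, which has no second homology, so here we use co-cores in place of the class $x$. We need an open book whose binding contains a particular framed link, and we begin by putting the dual link on pages.

\begin{lemma}\label{lem:trefoil}
The tight $S^3$ has a genus one open book containing, as nonseparating curves on distinct pages, a Legendrian unknot $L_1$ with $\tb=-1$ and a Legendrian right-handed trefoil $L_2$ with $\tb=1$. They may be oriented so that $L_2$ is a $(3,2)$-curve on the boundary of a neighbourhood of $L_1$ and $\lk(L_1,L_2)=2$.
\end{lemma}

\begin{proof}
Consider the convex Heegaard torus $\Sigma=\partial U$ of the Hopf band open book. The solid torus $U$ is a standard neighbourhood of the core $L_1$ of a page. If $\lambda$ and $\mu$ are the Seifert longitude and the meridian of $L_1$, then $\Sigma$ has two dividing curves, each in the class $\lambda-\mu$. Let $L_2\subset\Sigma$ be a Legendrian curve in the class $3\lambda+2\mu$ that meets the dividing set minimally. There are ten intersection points, so $\tb(L_2)=6-5=1$, and $L_2$ crosses each of the annuli $R_\pm$ in five spanning arcs.

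Push the five arcs of $L_2\cap R_-$ into $V$ and add their standard neighbourhoods to $U$. As recalled in Section~\ref{sec:ob}, this stabilises the open book five times. The knot $L_2$ now consists of arcs in $R_+$ and cores of contact $1$-handles, so it is Legendrian isotopic to the corresponding curve on the new page. This page is diffeomorphic to the subsurface of $\Sigma$ formed by $R_+$ and a neighbourhood of the five arcs. That subsurface is a torus with five holes, in which both $L_2$ and the core of $R_+$ are nonseparating. The knot $L_1$ still lies on the middle page of the handlebody.
\end{proof}

\begin{proposition}\label{prop:bad}
The tight $S^3$ has a genus one open book $\O_\bullet$ with a proper set of holes $A=\{p_1,p_2\}$ such that $W_A$ contains a $(-1)$-sphere $E$ with $|E\cdot\sigma_{p_2}|=2$.
\end{proposition}

\begin{proof}
Start with the open book of Lemma~\ref{lem:trefoil}. Both knots have rotation number zero, by the Bennequin inequality. Apply Lemma~\ref{lem:leg}(2) to $L_1$ and then to $L_2$, ending the second arc $\gamma$ on a hole other than the one just created. Since the curves are nonseparating, we may choose the sides that give the orientations above. We obtain a genus one open book with binding components $B_1\cup B_2$ smoothly isotopic to $L_1\cup L_2$. Their page framings are $-2$ and $0$, and their self-linking numbers are $-1$ and $1$.

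Now apply Lemma~\ref{lem:uncap} with $(n_1,n_2)=(1,5)$. Call the resulting genus one open book $\O_\bullet$, and let $p_1,p_2$ be its new holes.

We claim that $M(\O_\bullet)$ is the tight $S^3$. By Lemma~\ref{lem:blow}, the surgery on $K_1$ yields the tight $S^3$ and lowers $\slk(K_2)$ to $-1$. Smoothly, it blows down $K_1$. As in the proof of that lemma, this turns the trefoil $K_2$ into the unknot $T(1,2)$, and it changes the surgery coefficient to $5-2^2=1$. A second application of Lemma~\ref{lem:blow} proves the claim.

The page framing of $p_i$ is the meridian of $K_i$. Therefore $W_A$ is the trace of $(1,5)$-surgery on $K_1\cup K_2$, turned upside down and with its orientation reversed. Under this identification, $\sigma_{p_2}$ is the core of the $2$-handle along $K_2$, extended by $K_2\times I$. The core of the handle along $K_1$ and a pushed-in spanning disc for $K_1$ form a sphere $E$. It has self-intersection $+1$ in the trace, and so $-1$ in $W_A$. Its intersection number with $\sigma_{p_2}$ is $\pm\lk(K_1,K_2)=\pm2$.
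\end{proof}

\subsection{Proofs of the remaining results}\label{sec:proofs}
It remains to sum many copies of $\O_\bullet$ without raising the genus. Genus-preserving Murasugi sums were introduced by Orbegozo Rodriguez and Stenhede \cite{OS}, and we use a version that avoids the holes $p_1$ and $p_2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write the page $S_0$ of $\O_0$ as a disc $D$ with bands attached. Since $g\geq1$, we may arrange that two of the bands, $h$ and $h'$, have alternating feet.

Attach to $D$ one band parallel to $h$ and $b\geq1$ bands parallel to $h'$. Together with $D$, the new bands form a genus one surface with $b$ holes. For the right value of $b$, removing two discs from the interior of a new band gives a copy of the page of $\O_\bullet$ in which these two holes are $p_1$ and $p_2$. Do this $n$ times, using disjoint bands, and let $\O_n$ be the resulting Murasugi sum along $D$ of $\O_0$ and $n$ copies of $\O_\bullet$.

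A band parallel to an existing band has both feet on the same hole, so $g(\O_n)=g$. Since $M(\O_\bullet)$ is the tight $S^3$, the open books $\O_n$ and $\O_0$ support the same contact structure.

Let $A_j$ be the pair of holes $p_1,p_2$ in the $j^{\text{th}}$ copy. These pairs are disjoint from each other and from $D$. By general position, the sphere of Proposition~\ref{prop:bad} can be taken to miss the product of the summing ball with $I$. Each cobordism $W_{A_j}$ therefore contains a $(-1)$-sphere that meets one of its co-cores algebraically $\pm2$ times.

Let $\O'$ be a stabilisation of $\O_n$ of genus less than $g+n/2$. By Lemma~\ref{lem:count}, there is some $j$ for which both holes in $A_j$ are intact. Suppose that $\O'$ is Dehn-positive, and let $X$ be a Lefschetz fibration that it bounds. By Lemma~\ref{lem:embed}, some $X_{A'}$ contains a $(-1)$-sphere that meets a co-core algebraically $\pm2$ times. This contradicts Proposition~\ref{prop:spheres}(\ref{it:cocore}), so $\mathrm{ht}(\O_n)\geq g+n/2$.

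If $\O_0$ is Dehn-positive, then so is every stabilisation of it, and the last statement follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take $n=1$ in Theorem~\ref{thm:planar}. A sequence through planar open books has no step that raises the genus, so by Proposition~\ref{prop:bridge} it would yield a planar common stabilisation. This proves the first statement.

Every open book for the tight $S^3$ has finite height, since by Theorem~\ref{thm:GC} it has a common stabilisation with the trivial open book. By Theorem~\ref{thm:main}, the heights of the genus one open books are unbounded. Choose infinitely many of them with distinct heights, all at least two.

Consider a sequence of (de)stabilisations that starts at one of these and stays in genus at most one. By Corollary~\ref{cor:height}, the height is constant as long as the genus remains one. Every planar open book for the tight $S^3$ is Dehn-positive \cite{We}, so its elementary stabilisations have height at most one. The sequence therefore never reaches a planar open book, and it cannot end at an open book of a different height.
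\end{proof}

\begin{remark}
Proposition~\ref{prop:bridge} also gives a statement about sequences with no restriction on genus. For the pair in Theorem~\ref{thm:planar}, and for the pair $\O_0,\O_n$ in Theorem~\ref{thm:main} when $\O_0$ is Dehn-positive, every sequence of (de)stabilisations from one open book to the other contains at least $n/2$ steps that raise the genus.
\end{remark}

\end{document}
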